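# On the least amount of matter that can form a trapped surface

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We consider conformally flat initial data on $\mathbb R^3$ describing matter momentarily at rest, with no symmetry assumed. It is shown that a trapped surface of any shape, topology or position can be present only if the maximum density and the total rest mass obey $\rho_{\max}M^2\ge 27\pi/512$. In particular the matter must fill a proper volume $V$ with $\rho_{\max}V^{2/3}\ge 3\pi^{1/3}/8$. Equality holds only for the uniform spherical star of proper radius $R$ with $\rho R^2=3\pi/32$. The threshold found by Valls–Gabaud and Zannias for uniform spheres is therefore the exact threshold over all bodies of this class. Finally, an explicit two-layer star disproves their suggestion that spherical trapped surfaces always form a single shell.

---

Many criteria are known that relate the concentration of matter in an initial data set to the presence of trapped surfaces [1–5]. One of the simplest is due to Valls–Gabaud and Zannias [1]: a uniform spherical star at rest, of density $\rho$ and proper radius $R$, first develops a trapped sphere at $\rho R^2=3\pi/32$. Can matter of the same maximum density produce a trapped surface more cheaply if it is flattened, stretched, layered or broken into pieces? Can matter lying outside the surface help?

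Guven and Ó Murchadha [3] obtained necessary conditions in terms of the maximum density for general spherical data. They posed the problem of removing the symmetry, and suggested that a Sobolev inequality for the conformal factor should be involved. The nonspherical results known to us are of a different kind. Those of Ref. [4] are sufficient conditions. Those of Ref. [5] concern special surfaces or foliations, such as convex equipotentials. Those of Ref. [6] exclude horizons through bounds on the sectional or Ricci curvature, rather than on the density. Spheroidal bodies have been explored in Ref. [7].

In this note we answer both questions in the negative for conformally flat data, a class that contains all spherical stars. We combine the Sobolev inequality with Bray's mass–capacity inequality [8], conformally flat versions of which were developed in Ref. [9]. These two tools suffice when the surface encloses all the matter. Most of the work goes into the case where it does not.

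We use geometric units and take the line element of the time-symmetric slice to be $u^4|dx|^2$ on $\mathbb R^3$, with $u\to1$ at infinity. The density $\rho$ is nonnegative, bounded and compactly supported, and it may be discontinuous. The Hamiltonian constraint reads

$$
-\Delta u=4\pi\sigma,\qquad \sigma=\tfrac12\rho u^5,\qquad u(x)=1+\int\frac{\sigma(y)}{|x-y|}\,dy. \tag{1}
$$

Thus $u\in W^{2,p}_{\rm loc}\cap C^{1,\alpha}$ for all $p<\infty$ and $\alpha<1$. Derivatives and integrals are Euclidean throughout. We write $\rho_{\max}$ for the essential supremum of $\rho$. The rest mass and the proper volume of the matter are $M=\int\rho u^6$ and $V=\int_{\{\rho>0\}}u^6$.

Let $\Omega$ be a nonempty bounded open set with $C^2$ boundary $\Sigma$, outward normal $\nu$ and Euclidean mean curvature $H$. We call $\Sigma$ trapped (the marginal case included) if its physical mean curvature is nowhere positive, that is, if

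$$
Hu+4\partial_\nu u\le0\qquad\text{on }\Sigma. \tag{2}
$$

Every connected, closed, embedded minimal surface qualifies, and so does the apparent horizon. The main result is the following.

*If the data contain a trapped surface, then*

$$
\rho_{\max}M^2\ \ge\ \frac{27\pi}{512},\qquad\text{and hence}\qquad \rho_{\max}V^{2/3}\ \ge\ \frac38\,\pi^{1/3}. \tag{3}
$$

*Equality holds in either inequality if and only if, up to a translation and for some $a>0$,*

$$
u=\frac{2\sqrt2\,a}{(a^2+|x|^2)^{1/2}}\quad(|x|\le a),\qquad u=1+\frac a{|x|}\quad(|x|\ge a). \tag{4}
$$

*If the trapped surface encloses all the matter, the following stronger bound holds:*

$$
\int\rho^{3/2}u^6\ \ge\ \Big(\frac{27\pi}{512}\Big)^{1/2}. \tag{5}
$$

The second inequality in (3) follows from the first because $M\le\rho_{\max}V$. The data (4) describe a uniform star with $\rho=3/(128\pi a^2)$, $M=3\pi a/2$ and $R=2\pi a$, whose surface is minimal. This is the critical star $\rho R^2=3\pi/32$ of Ref. [1], and it saturates (3) and (5).

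For the proof we fill in any cavities of $\Omega$, so that the exterior $U=\mathbb R^3\setminus\overline\Omega$ is connected. Flat space has no trapped surfaces, so $\rho\not\equiv0$. All the statements are scale invariant, and we choose the unit of length so that $\rho_{\max}=27\pi/2048$. Put

$$
n(E)=\int_E\sigma u,\qquad N=n(\mathbb R^3)=\frac M2,\qquad \mu=\int\sigma,\qquad D(f)=\frac1{4\pi}\int_{\mathbb R^3}|\nabla f|^2 .
$$

Then (3) is the assertion $N\ge1$. Multiplying (1) by $u-1$ and integrating gives

$$
N=D(u)+\mu. \tag{6}
$$

The capacity $\operatorname{cap}E$ of a compact set is the infimum of $D$ over functions that vanish on $E$ and tend to $1$ at infinity. For a ball it equals the radius.

We first bound the rest mass that a compact set $E$ can hold. If $f$ is locally Lipschitz and tends to $1$ at infinity, then

$$
\frac{27\pi}{4096}\int_Ef^6\ \le\ \big(D(f)+\operatorname{cap}E\big)^3 . \tag{7}
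$$

To see this, replace $E$ by the ball $B=\{|x|\le a\}$ of equal volume, and $f$ by $1+|f-1|^*$, where the star denotes symmetric decreasing rearrangement. The left side does not decrease, and neither term on the right increases [10]. It is therefore enough to take $E=B$.

Let $D_B$ be the contribution of $B$ to $D$, and let $\langle\cdot\rangle$ be the mean over $\partial B$. By the Cauchy–Schwarz inequality along rays, $D-D_B\ge a\langle(f-1)^2\rangle$. Since $(f-1)^2+1=\frac12f^2+\frac12(f-2)^2$, we obtain

$$
D(f)+a\ \ge\ D_B(f)+\tfrac a2\langle f^2\rangle+\tfrac a2\langle(f-2)^2\rangle . \tag{8}
$$

Extend $f|_B$ by inversion, setting $\tilde f(x)=(a/|x|)f(a^2x/|x|^2)$ outside $B$. Then $D(\tilde f)=2D_B(f)+a\langle f^2\rangle$ and $\int\tilde f^6=2\int_Bf^6$. The sharp Sobolev inequality [11], $D(\tilde f)^3\ge(27\pi/1024)\int\tilde f^6$, now yields (7). In our units $\sigma u\le(27\pi/4096)u^6$, and so

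$$
n(E)\le\big(D(f)+\operatorname{cap}E\big)^3\qquad\text{whenever }f=u\text{ on }E. \tag{9}
$$

The trapping condition enters through two harmonic functions on $U$. The first is $v=1-c/|x|+\dots$, which vanishes on $\Sigma$, so that $c=\operatorname{cap}\overline\Omega$. The second is $w=1+\beta/|x|+\dots$, which obeys

$$
u\,\partial_\nu w=w\,\partial_\nu u\qquad\text{on }\Sigma. \tag{10}
$$

To construct it, minimize $\int_U(u^2|\nabla\phi|^2+4\pi\sigma u\phi^2)$ over functions with $\phi-1\in L^6$ and $\nabla\phi\in L^2$, and set $w=u\phi$. The Euler–Lagrange equations are $\Delta w=0$ and (10), and truncation shows that $0\le\phi\le1$. Both $v$ and $w$ are $C^1$ up to $\Sigma$ by elliptic regularity. Hopf's lemma and (10) prevent $w$ from vanishing on $\Sigma$. Hence $0<v<w\le u$ in $U$. Green's identity for $u$ and $w$ gives

$$
q:=\mu-\beta=\int_U\sigma w\ \ge0 , \tag{11}
$$

so $q$ vanishes exactly when there is no matter outside $\Sigma$.

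The mass–capacity inequality [8] concerns a smooth asymptotically flat three-manifold of nonnegative scalar curvature, whose compact boundary has nonpositive mean curvature in the direction of infinity. It states that if $1-\mathcal C/|x|+\dots$ is the harmonic function vanishing on the boundary, then the ADM mass is at least $\mathcal C$.

We apply it to the scalar-flat metric $w_\delta^4|dx|^2$, where $w_\delta=w+\delta(w-v)=1+\beta_\delta/|x|+\dots$ and $\delta>0$. By (2), (10) and $\partial_\nu v>0$, we have $Hw_\delta+4\partial_\nu w_\delta<0$ on $\Sigma$. This persists on a smooth surface $\Sigma'\subset U$ that is $C^2$-close to $\Sigma$. Let $v'$ and $c'\ge c$ be the analogues of $v$ and $c$ for $\Sigma'$. The relevant harmonic function is $v'/w_\delta$ and the mass is $2\beta_\delta$, so $2\beta_\delta\ge\beta_\delta+c'$. Letting $\delta\to0$ gives $\beta\ge c$. By (6) and (11),

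$$
X:=N-q=D(u)+\beta\ \ge\ D(u)+c . \tag{12}
$$

This already settles the case in which $\Sigma$ encloses all the matter. Here $q=0$, and (9) and (12) give $N=n(\overline\Omega)\le N^3$, that is, $N\ge1$. Moreover, by Hölder's inequality, (7) and (12),

$$
(2N)^3\le\Big(\int\rho^{3/2}u^6\Big)^2\int_\Omega u^6\le\Big(\int\rho^{3/2}u^6\Big)^2\,\frac{4096}{27\pi}\,N^3,
$$

which is (5).

If $q=0$ and $N=1$, then (7) is an equality for $f=u$ and $E=\overline\Omega$. The set $\overline\Omega$ then has the least capacity for its volume, so it is a ball [10]. Applying (8) to $u$ itself shows that $u=2$ on $\Sigma$ and that $\tilde u$ is a Sobolev extremal, hence a multiple of $(\lambda^2+|x-x_0|^2)^{-1/2}$ [11]. Constancy on $\Sigma$ places $x_0$ at the centre, and invariance under inversion gives $\lambda=a$. Since $u$ is harmonic outside the ball, it is given by (4).

It remains to show that $N>1$ whenever there is matter outside $\Sigma$. We begin with an estimate which is not sharp, but which will limit how much such matter there can be. Let $u_m=\max u>1$. Then

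$$
0\le\sigma\le\frac3{4\pi\ell^2},\qquad \ell=\frac{32}{3\pi}\,u_m^{-5/2}. \tag{13}
$$

For a unit vector $\mathbf e$, Eq. (1) gives

$$
\partial_{\mathbf e}u(x)-\frac{u(x)-1}{2\ell}=\int\sigma(x+z)\Big(\frac{\mathbf e\cdot z}{|z|^3}-\frac1{2\ell|z|}\Big)dz .
$$

The bracket is positive precisely on a ball of radius $\ell$ whose boundary passes through $z=0$. The integral is largest when that ball is filled to the density allowed by (13) and the rest of space is empty. The ball then has mass $\ell$, and the integral equals $1/\ell-1/(2\ell)$. Consequently $|\nabla u|\le u/(2\ell)$, and (2) gives $H\le2/\ell$.

By Laplacian comparison [12], the Euclidean distance $d$ from $\Omega$ then satisfies $\Delta d\le2/(\ell+d)$ in $U$, in the sense of distributions. Thus $\ell/(\ell+d)$ is subharmonic, and by the maximum principle it lies below $1-v$. Comparing the two at infinity, we find

$$
c\ge\ell . \tag{14}
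$$

If $u_m$ is large this says little, but then $D(u)$ is large. Put the origin at a maximum of $u$, and let $\Phi$ be the Newtonian potential of a unit mass spread uniformly over $\{|x|\le L\}$. It satisfies $\Phi\le1/|x|$, $D(\Phi)=6/(5L)$ and $\int(|x|^{-1}-\Phi)=2\pi L^2/5$. Also $\int\sigma\Phi=(4\pi)^{-1}\int\nabla u\cdot\nabla\Phi$. The Cauchy–Schwarz inequality and (13) give

$$
u_m-1=\int\sigma\Phi+\int\sigma\big(|x|^{-1}-\Phi\big)\le\Big(\frac{6D(u)}{5L}\Big)^{1/2}+\frac{3L^2}{10\ell^2}.
$$

The choice $L^2=\frac23\ell^2(u_m-1)$ yields $D(u)\ge k\ell(u_m-1)^{5/2}$, where $k^2=128/675$. By Hölder's inequality,

$$
u_m^{5/2}\le(1+k^{-2/3})^{3/2}\big[1+k(u_m-1)^{5/2}\big],
$$

and $k^{-2/3}<7/4$. Together with (12)–(14), this eliminates $u_m$:

$$
X\ \ge\ \ell\big[1+k(u_m-1)^{5/2}\big]\ >\ \frac{32}{3\pi}\Big(\frac4{11}\Big)^{3/2}\ >\ 0.74 . \tag{15}
$$

Suppose now, for a contradiction, that $q>0$ and $N\le1$. With $\epsilon=1-X$ we then have

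$$
0<q\le\epsilon<0.26 . \tag{16}
$$

We shall apply (9) to a family of sets which contain $\Omega$ together with part of the exterior matter. Define

$$
\tau=\frac{u-w}{v}\quad\text{in }U,\qquad E_t=\overline\Omega\cup\{\tau\ge t\}\quad(t>0).
$$

The function $u-w$ is nonnegative, superharmonic and not identically zero, and it obeys the boundary condition (10). By the maximum principle and Hopf's lemma it is positive on $\overline U$. Hence $\tau>0$ and $\tau\to\infty$ at $\Sigma$. At infinity $\tau=q/|x|+\dots$, so each $E_t$ is compact. Furthermore,

$$
\operatorname{div}(v^2\nabla\tau)=-4\pi\sigma v . \tag{17}
$$

The flux through the level $s$ is

$$
F(s)=q-\int_{\{\tau<s\}}\sigma v .
$$

It is nonincreasing, with $F(0)=q$ and $F(\infty)=q_\infty:=\int_U\sigma(w-v)>0$. It is also continuous. Indeed, the first and second derivatives of $\tau\in W^{2,p}_{\rm loc}$ vanish almost everywhere on each level set, and by (17) so does $\sigma$.

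Let $\zeta$ be a piecewise continuous, compactly supported function on $[0,\infty)$. Multiplying (17) by $\int_\tau^\infty\zeta(s)\,ds$ and integrating by parts, we get

$$
\frac1{4\pi}\int_Uv^2\zeta(\tau)|\nabla\tau|^2=\int_0^\infty\zeta F\,ds .
$$

Now let $\chi$ be continuous, piecewise $C^1$ and zero on $[t,\infty)$, and extend $v\chi(\tau)$ by zero to $\overline\Omega$. Since $|\nabla(v\chi)|^2=v^2|\nabla\chi|^2+\nabla v\cdot\nabla(v\chi^2)$ and $v$ is harmonic,

$$
D\big(v\chi(\tau)\big)=c\,\chi(0)^2+\int_0^tF\chi'^2\,ds . \tag{18}
$$

It is convenient to introduce the following functions of $t$:

$$
I(t)=\int_0^t\frac{ds}{F(s)},\qquad r=\frac1I,\qquad b=t-FI,\qquad A=F-q_\infty=\int_{\{\tau\ge t\}}\sigma v . \tag{19}
$$

As Stieltjes measures they satisfy $db=-I\,dF$. Thus $b$ is continuous and nondecreasing, $b(0)=0$, and

$$
dA=-r\,db . \tag{20}
$$

Fix $t>0$. Taking $\chi(s)=1-r(t)I(s)$ on $[0,t]$ in (18) gives $\operatorname{cap}E_t\le c+r$.

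Next take $\gamma(s)=s-t\,r(t)I(s)$ on $[0,t]$, and $\gamma=0$ beyond. It vanishes at both ends of the interval, and $F\gamma'=F-tr$. Therefore

$$
J:=\int_0^tF\gamma'^2\,ds=\int_0^tF\gamma'\,ds=\int_0^tF\,ds-t^2r,\qquad \int_U\sigma v\gamma(\tau)=-\int_0^t\gamma\,dF=J .
$$

In particular $J\ge0$. The function $f=u-v\gamma(\tau)$ equals $u$ on $E_t$. By (1) and (18), $D(f)=D(u)-2J+J$. Inserting these two test functions in (9) and using (12), we obtain the upper bound

$$
n(E_t)\le(X+r-J)^3 . \tag{21}
$$

For a lower bound we write $u=w+v\tau$ outside $E_t$. Since $\int_{\{\tau\ge t\}}\sigma w\ge A$, Eq. (11) gives

$$
n(E_t)=N-\int_{\{\tau<t\}}\sigma w-\int_{\{\tau<t\}}\sigma v\tau\ \ge\ X+A-\int_0^ts\,(-dF).
$$

The last integral equals $\int_0^tF\,ds-tF=J+b^2r+bF$, because $tr=br+F$. It is also at most $qb$, because $s\le qI(s)$. Hence

$$
n(E_t)\ \ge\ X-J-b^2r+(1-b)A-bq_\infty,\qquad n(E_t)\ \ge\ X-qb . \tag{22}
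$$

Consider those $t$ for which $b\le3\sqrt3/2<2.6$. Put $Z=X+r$ and $Y=Z-J$. By (15), (16), (21) and the second bound in (22), we have $Z>0.74$ and $Y^3>0.74-2.6\times0.26=(0.4)^3$. It follows that $Z^2+ZY+Y^2>1$, so $Z^3\ge Y^3+J$. The first bound in (22) then gives

$$
Z^3\ \ge\ X-b^2r+(1-b)A-bq_\infty .
$$

If $r\le\epsilon$, then $1-Z^3=(\epsilon-r)(1+Z+Z^2)\ge\frac94(\epsilon-r)$. Combining the last two inequalities,

$$
\Big(\frac94+b^2\Big)r\ \ge\ \frac54\,\epsilon+(1-b)A-bq_\infty . \tag{23}
$$

If $r>\epsilon$, then (23) holds trivially, since $0\le A\le\epsilon$ and $b\ge0$.

In view of (20), inequality (23) is a linear differential inequality for $A$, and it can be integrated. Set $b=\frac32\tan\theta$, so that $0\le\theta\le\pi/3$ and $db=\frac23(\frac94+b^2)\,d\theta$. Then (20) and (23) give

$$
-d\big(A\,e^{2\theta/3}\cos\theta\big)\ \ge\ P(\theta)\,d\theta,\qquad P(\theta)=e^{2\theta/3}\Big(\frac56\,\epsilon\cos\theta-q_\infty\sin\theta\Big). \tag{24}
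$$

If $\theta(t)$ reaches $\pi/3$, we integrate up to that point. Since $A\ge0$ and $A(0)=q-q_\infty$,

$$
q-q_\infty\ \ge\ \int_0^{\pi/3}P\,d\theta . \tag{25}
$$

Otherwise $\theta(t)$ tends to a limit $\theta_\infty\le\pi/3$, and we obtain (25) with upper limit $\theta_\infty$. As $t\to\infty$, both $r$ and $A$ tend to zero, so (23) gives $P(\theta_\infty)\le0$. Then $P\le0$ on $[\theta_\infty,\pi/3]$, and (25) holds in this case too.

The integrals in (25) are elementary. With $\Lambda=e^{2\pi/9}$, which lies between $2.009$ and $2.011$,

$$
\int_0^{\pi/3}e^{2\theta/3}\cos\theta\,d\theta=\frac9{13}\Big[\Big(\frac13+\frac{\sqrt3}2\Big)\Lambda-\frac23\Big]>1.206,
$$

$$
\int_0^{\pi/3}e^{2\theta/3}\sin\theta\,d\theta=\frac9{13}\Big[\Big(\frac1{\sqrt3}-\frac12\Big)\Lambda+1\Big]<1 .
$$

Therefore (25) implies $q>1.005\,\epsilon$, which contradicts (16). So $N>1$ whenever $q>0$. This completes the proof of (3), of its equality case, and of (5).

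Let us return briefly to spherical stars, with line element $dy^2+S(y)^2d\omega^2$. On numerical evidence it was suggested in Ref. [1] that the area function cannot have two consecutive nonzero minima, and that for densities not increasing outwards the trapped spheres fill a single shell. This is not so. Take a core $S=\sin y$, $0\le y\le\pi/2$, of density $3/(8\pi)$, and surround it with a mantle of the lower density $3/(14\pi)$. With $C^1$ matching, the constraint in the mantle has the first integral

$$
\Big(\frac{dS}{dy}\Big)^2=1-\frac47S^2-\frac3{7S}=\frac{(1-S)(2S-1)(2S+3)}{7S}. \tag{26}
$$

This is the familiar periodic slice of the Schwarzschild–de Sitter solution, and $S$ oscillates between the simple zeros $1$ and $1/2$. End the mantle at the $j$-th minimum, and attach there, at its throat, the Schwarzschild exterior of mass $1/4$. The resulting star has $j$ disjoint trapped shells and $j$ minima of area $\pi$, for any $j\ge1$. It never disconnects from the asymptotically flat region.

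We close with the limits of the result. Condition (3) is necessary for trapping, and we do not claim that it is sufficient. Conformal flatness cannot be dropped, since gravitational waves alone can produce trapped surfaces on $\mathbb R^3$ [13]. The rest mass cannot be replaced by the ADM mass, which at fixed density tends to zero along the uniform stars of Ref. [1] as $\rho R^2\to3\pi/8$. Infall lowers the threshold: on the flat slices of a marginally bound dust ball, the surface becomes trapped at $\rho M^2=3/(32\pi)$. We have not determined whether (5) remains true when part of the matter lies outside the trapped surface.

**References**

[1] D. Valls–Gabaud and T. Zannias, *On the mechanism of trapped surface formation*, arXiv:gr-qc/9308017 (1993).

[2] P. Bizoń, E. Malec and N. Ó Murchadha, Phys. Rev. Lett. **61**, 1147 (1988).
M.A. Khuri, Phys. Rev. **D80**, 124025 (2009).

[3] J. Guven and N. Ó Murchadha, Phys. Rev. **D52**, 776 (1995), and arXiv:gr-qc/9709065 (1997). The nonspherical problem is posed in Sec. VII of the latter.

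[4] R. Schoen and S.T. Yau, Commun. Math. Phys. **90**, 575 (1983).
Y. Shi and L.F. Tam, Commun. Math. Phys. **274**, 277 (2007).
S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, arXiv:2301.08270 (2023).

[5] E. Malec, Phys. Rev. Lett. **67**, 949 (1991).
E. Flanagan, Phys. Rev. **D44**, 2409 (1991), and **D46**, 1429 (1992).
E. Malec and N. Xie, arXiv:1503.01354 (2015).

[6] J. Corvino, Proc. Amer. Math. Soc. **133**, 3669 (2005).
P. Miao, Math. Res. Lett. **14**, 395 (2007).

[7] T. Nakamura, S.L. Shapiro and S.A. Teukolsky, Phys. Rev. **D38**, 2972 (1988).
R. Croft, G. García-Moreno and P. Pani, arXiv:2611.13266 (2026).

[8] H.L. Bray, J. Differential Geom. **59**, 177 (2001). The form used here, for nonpositive boundary mean curvature, is Theorem 1.5 (with boundary value zero) of S. Hirsch and P. Miao, arXiv:1812.03961.

[9] F. Schwartz, Ann. Henri Poincaré **12**, 67 (2011).
A. Freire and F. Schwartz, arXiv:1107.1407.
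J.L. Jauregui, arXiv:1108.4042.

[10] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics* (Princeton University Press, 1951). For the uniqueness of the ball see N. Fusco, F. Maggi and A. Pratelli, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **8**, 51 (2009).

[11] T. Aubin, J. Differential Geom. **11**, 573 (1976).
G. Talenti, Ann. Mat. Pura Appl. **110**, 353 (1976).
The inequality on a ball obtained by inversion is the Yamabe inequality of the hemisphere; see J.F. Escobar, J. Differential Geom. **35**, 21 (1992).

[12] A. Kasue, Japan. J. Math. **8**, 309 (1982). Lower bounds on capacity in terms of mean curvature, such as (14), are known; see also V. Agostiniani and L. Mazzieri, Calc. Var. Partial Differential Equations **59**, 6 (2020).

[13] R. Beig and N. Ó Murchadha, Phys. Rev. Lett. **66**, 2421 (1991).
P. Miao, Proc. Amer. Math. Soc. **132**, 217 (2004).
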